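\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\pt}{\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{$\quad\Box$\medskip}

\title{\bf Explicit normal forms for two-dimensional\\ magnetic systems with a quadratic integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, near a generic point, all natural Hamiltonian systems with a magnetic field on a Riemannian surface which have a second integral quadratic in the momenta. Apart from the systems with a linear integral and the separable systems of Liouville, they form three explicit algebraic families, each depending on finitely many constants.
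\end{abstract}

\section{Introduction}

The motion of a charged particle on a Riemannian surface $(M,g)$ is governed by the Hamiltonian
\begin{equation}\label{H}
H=g^{ij}(P_i+A_i)(P_j+A_j)+V,
\end{equation}
where $V$ is the potential and $dA$ the magnetic field. We ask when there is a function $F$, polynomial of degree at most two in the momenta and functionally independent of $H$, such that $\{H,F\}=0$. All data are assumed to be smooth.

Without magnetic field the answer goes back to Liouville and Darboux: the variables separate, and the system depends on arbitrary functions of one variable. A magnetic field turns the conditions into a nonlinear overdetermined system. In the Euclidean plane they were studied by Dorizzi, Grammaticos, Ramani and Winternitz \cite{dgrw}, who solved the Cartesian case, and then in \cite{mw,pr}; see \cite{em} for recent work. On a general surface they were written down by Ferapontov and Fordy \cite{ff}, and solutions were found in \cite{fv,vy}. Marikhin and Sokolov \cite{ms} reduced them to a functional equation for a solution of the Euler--Darboux equation and obtained several multiparameter families. Yehia \cite{ye} compiled a large atlas of cases.

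As far as we know, no list of solutions has been proved to be complete. The explicit local description of the systems (\ref{H}) with a quadratic integral is stated as an open problem by Bolsinov, Matveev, Miranda and Tabachnikov \cite[\S 3.1.1]{bmmt}. This article solves it.

Our strategy resembles that of Valent, Duval and Shevchishin \cite{vds}. They integrated the nonlinear equations of \cite{msh} for cubically superintegrable metrics by replacing the geometric coordinate with a variable built from the solution itself. In that variable the condition of integrability becomes $D'''=\pm6$, and the metric is read off from the cubic polynomial $D$. We do something similar for each member of the pencil $\xi H-F$. Its critical value $W$ on a cotangent plane turns out to depend on a single variable $Y$. We prove that either $\pt_Y^3W=0$, or a second change of variable makes $W$ the ratio of a cubic and a quadratic polynomial.

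To state the result we need some notation. Throughout, $\xi$ is a parameter and $d$ is the exterior derivative on $M$ at fixed $\xi$. Given functions $s_1>s_2$ we put
\[
\la=s_1-s_2,\qquad \al_i=\xi-s_i,\qquad \De=\al_1\al_2 .
\]
Let $N$ be a polynomial in $\xi$ of degree at most $3$ whose coefficients are real functions, and let $\ell=\ell_0+\xi\,\ell_1$, where $(\ell_0,\ell_1)$ is a coframe. We call the triple $(\De,N,\ell)$ \emph{admissible} if
\begin{equation}\label{adm}
N(s_1)<0<N(s_2),\qquad d\big(\De^{-3/2}\ell\big)=0,\qquad d\big(N/\De\big)\wedge\ell=0 .
\end{equation}
For such a triple define $a_1,a_2$, with any choice of signs, and local coordinates $x,y$ by
\begin{equation}\label{axy}
a_1^2=-\frac{N(s_1)}{\la^2},\qquad a_2^2=\frac{N(s_2)}{\la^2},\qquad
dx=\frac{\ell(s_1)}{\la^2a_1},\qquad dy=-\frac{\ell(s_2)}{\la^2a_2}.
\end{equation}
The last two forms will be shown to be closed. Finally define $H$ and $F$ by
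\begin{equation}\label{pencil}
\xi H-F=\frac{\al_2}{\la}\Big(P_x+\frac{\al_1}{\al_2}\,a_2\Big)^2+\frac{\al_1}{\la}\Big(P_y+\frac{\al_2}{\al_1}\,a_1\Big)^2+\frac{N}{\De}.
\end{equation}
The poles on the right-hand side cancel, so it is indeed affine in $\xi$. The Hamiltonian is of the form (\ref{H}), with
\begin{equation}\label{gAV}
g=\la\,(dx^2+dy^2),\qquad A=a_2\,dx+a_1\,dy,\qquad V=\text{the coefficient of $\xi^3$ in $N$}.
\end{equation}

\begin{theorem}\label{T1}
Each of the following constructions gives an admissible triple, and therefore a pair (\ref{pencil}) with $\{H,F\}=0$. All polynomials are real, and the square roots are the branches close to $1$.

\medskip\noindent{\bf (A)} Choose polynomials $q(\xi,t)$ and $n(\xi,t)$ of total degrees at most $2$ and $3$. Take coordinates $(t_0,t_1)$ on $M$, substitute $t=t_0+\xi t_1$, and set
\[
q=\rho\,\De,\qquad n=\rho\,N,\qquad \ell=\rho^{-3/2}\,(dt_0+\xi\,dt_1),
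\]
where $\rho$ is the coefficient of $\xi^2$ in $q$. The domain is any open set where $\rho>0$, the roots of $\De$ are real and distinct, and $N(s_1)<0<N(s_2)$.

\medskip\noindent{\bf (B)} Choose polynomials $S,G_0,N_0$ in $\xi$ of degrees at most $5,4,3$, and numbers $s_1^0>s_2^0$, such that $S(s_1^0)<0<S(s_2^0)$ and $G_0^2=2SN_0\neq0$ at $\xi=s_1^0$ and $\xi=s_2^0$. Take $(s_1,s_2)$, close to $(s_1^0,s_2^0)$, as coordinates. Put $\delta=\De$ and $\delta_0=(\xi-s_1^0)(\xi-s_2^0)$. Let $G$ be the polynomial of degree at most $4$ for which
\begin{equation}\label{Phi}
\Phi=\frac{G-G_0\sqrt{\delta/\delta_0}}{S}
\end{equation}
is regular at the zeroes of $S$ and vanishes at $\xi=\infty$. Set
\begin{equation}\label{Nl}
E=\frac{G_0^2-2SN_0}{\delta_0},\qquad N=\frac{G^2-\delta E}{2S},\qquad \ell=\frac{\delta\,dG-\half G\,d\delta}{S}.
\end{equation}

\medskip\noindent{\bf (C)} Choose polynomials $S,G_0,N_0$ of degrees at most $3$, and numbers $s_1>s_2^0$, such that $N_0(s_1)<0<S(s_2^0)$ and $G_0^2=2SN_0\neq0$ at $\xi=s_2^0$. Keep $s_1$ constant and take $(v,s_2)$, close to $(0,s_2^0)$, as coordinates. Put $\delta=\xi-s_2$ and $\delta_0=\xi-s_2^0$. Let $G$ be the polynomial of degree at most $3$ for which (\ref{Phi}) is regular at the zeroes of $S$ and equals $v$ at $\xi=\infty$. Define $N$ and $\ell$ by (\ref{Nl}).
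\end{theorem}

\begin{theorem}\label{T2}
Let $F$ be an integral of (\ref{H}), of degree at most two in the momenta and functionally independent of $H$. Every point of an open dense subset of $M$ has a neighbourhood on which, up to a change of coordinates, a gauge transformation and the sign of $F$, one of the following holds.
\begin{enumerate}
\item[(i)] There is a linear integral:
\[
H=\frac{P_x^2+(P_y+a(x))^2}{\la(x)}+V(x),
\]
and $F$ is a linear combination of $H,\,P_y^2,\,P_y,\,1$.
\item[(ii)] The magnetic field vanishes and the variables separate:
\[
H=\frac{P_x^2+b_1(x)+P_y^2+b_2(y)}{s_1(x)-s_2(y)},\qquad F=s_1H-P_x^2-b_1 .
\]
\item[(iii)] The pair $(H,F)$ is given by (\ref{pencil}), with a triple from one of the families (A), (B), (C).
\end{enumerate}
\end{theorem}

Thus a system with a nonzero magnetic field, a quadratic integral and no linear one is real-analytic near a generic point and involves no arbitrary function. The three families overlap, and many of their members are known. What is new is the uniform description and, above all, its completeness.

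In Section \ref{S2} we reduce the problem to the classification of admissible triples. In Section \ref{S3} we introduce the variable $Y$ and the polynomial $T$ which measures $\pt_Y^3W$. Section \ref{S4} identifies family (A). Section \ref{S5} treats the case $T=0$, which leads to (B) and (C). Section \ref{S6} shows that the case $T\ne0$ always leads to (A). In Section \ref{S7} we give examples and compare with earlier work. The facts about algebraic surfaces that we use are collected in the Appendix.

\section{Reduction to admissible triples}\label{S2}

\subsection{The explicit form of the Hamiltonian}

The quadratic part of $F$ is a Killing tensor of $g$. Suppose first that it is proportional to the metric on an open set. The factor is then a constant $c$, and $F-cH$ is a nonconstant integral of degree at most one. Its linear part is a Killing field, nonzero at a generic point. Near such a point we choose the coordinates and the gauge so that $F-cH=P_y$. Then $H$ does not depend on $y$, and a further change of coordinates and gauge gives case (i) of Theorem \ref{T2}.

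Near a point where the Killing tensor is not proportional to the metric, there are Liouville coordinates \cite{bmf}. In them the quadratic parts of $H$ and $F$ are
\[
\frac{P_x^2+P_y^2}{\la}\quad\text{and}\quad\frac{s_2P_x^2+s_1P_y^2}{\la},\qquad s_1=s_1(x)>s_2=s_2(y).
\]
Put $U_1=s_1H-F$ and $U_2=F-s_2H$, so that
\begin{equation}\label{HU}
\xi H-F=\frac{\al_2U_1+\al_1U_2}{\la}.
\end{equation}
The following normal form is essentially that of \cite{ms}. We use the convention $\{P_x,x\}=1$.

\begin{proposition}\label{P1}
If $\{H,F\}=0$, there is a gauge in which
\begin{equation}\label{U}
U_1=P_x^2+2a_1P_y+b_1,\qquad U_2=P_y^2+2a_2P_x+b_2 .
\end{equation}
For a pair of this form put $\chi=(a_1s_2'+a_2s_1')/\la$. Then $\{H,F\}$ is affine in the momenta iff
\begin{equation}\label{E1}
\pt_ya_1=-\pt_xa_2=\half\chi ,
\end{equation}
and it vanishes iff, in addition,
\begin{equation}\label{E2}
\begin{gathered}
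\pt_xb_2+2a_1\pt_ya_2+2\chi a_2=0,\qquad \pt_yb_1+2a_2\pt_xa_1-2\chi a_1=0,\\
a_1\pt_yb_2-a_2\pt_xb_1+\chi\,(b_1+b_2)=0 .
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Completing the squares, we write $U_1=\pi_1^2+2a_1\pi_2+b_1$ and $U_2=\pi_2^2+2a_2\pi_1+b_2$. Here $\pi_1-P_x$ and $\pi_2-P_y$ are functions on $M$, and so is $\beta=\{\pi_1,\pi_2\}$. We have $dU_1-H\,ds_1=s_1dH-dF$ and $dU_2+H\,ds_2=dF-s_2dH$. Taking the Poisson product of these two forms gives
\[
\la\{H,F\}=\{U_1,U_2\}+2\chi\,(U_1+U_2).
\]
If $e_1,e_2,e_0$ denote the three left-hand sides in (\ref{E2}), this expands to
\[
\la\{H,F\}=4\beta(\pi_1\pi_2-a_1a_2)+2(\chi+2\pt_xa_2)\pi_1^2+2(\chi-2\pt_ya_1)\pi_2^2+2e_1\pi_1-2e_2\pi_2+2e_0 .
\]
So $\{H,F\}=0$ forces $\beta=0$, and a gauge transformation turns $(\pi_1,\pi_2)$ into $(P_x,P_y)$. The other statements are read off from the same formula.
\end{proof}

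\subsection{The degenerate cases}

\begin{proposition}\label{P2}
If $a_1=a_2=0$ on an open set, case (ii) of Theorem \ref{T2} holds there. If one of these functions vanishes identically and the other has no zero, case (i) holds.
\end{proposition}

\begin{proof}
In the first case (\ref{E2}) reduces to $\pt_xb_2=\pt_yb_1=0$. For the second, note that changing the sign of $F$ exchanges the roles of $x$ and $y$, so we may assume $a_2=0$ and $a_1\ne0$. Then (\ref{E1}) gives $\chi=0$, hence $s_2'=0$ and $\pt_ya_1=0$. By (\ref{E2}), $b_2$ is constant and $\pt_yb_1=0$. Thus $H$ does not depend on $y$, and $F=s_2H+P_y^2+b_2$.
\end{proof}

\subsection{The critical value of the pencil}

From now on $a_1a_2\neq0$. For $\xi\ne s_1,s_2$ the function (\ref{HU}) has exactly one critical point on each cotangent plane, namely
\begin{equation}\label{crit}
P_x=-\frac{\al_1}{\al_2}\,a_2,\qquad P_y=-\frac{\al_2}{\al_1}\,a_1 .
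\end{equation}
Its critical value is
\[
W=\frac N\De,\qquad \la N=\De\,(\al_2b_1+\al_1b_2)-\al_1^3a_2^2-\al_2^3a_1^2 ,
\]
and (\ref{HU}) takes the form (\ref{pencil}). We also introduce
\begin{equation}\label{ell}
\ell=\la\,(\al_2a_1\,dx+\al_1a_2\,dy),\qquad \om=\De^{-3/2}\,\ell .
\end{equation}
With these definitions the relations (\ref{axy}) hold.

\begin{proposition}\label{P3}
We have $\{H,F\}=0$ iff the triple $(\De,N,\ell)$ is admissible. Every admissible triple arises in this way, through (\ref{axy}) and (\ref{pencil}).
\end{proposition}

\begin{proof}
Differentiating (\ref{ell}) we get
\[
\De^{3/2}d\om=\Big(\al_1\pt_x(\la a_2)-\al_2\pt_y(\la a_1)+\half\la\,(a_2s_1'-a_1s_2')\Big)\,dx\wedge dy .
\]
This vanishes for all $\xi$ iff $\pt_x(\la a_2)=\pt_y(\la a_1)=\half(a_2s_1'-a_1s_2')$, which is equivalent to (\ref{E1}).

At the point (\ref{crit}) the derivatives of $\xi H-F$ in the momenta vanish, and its derivatives in $x,y$ are those of $W$. At the same point $\pt H/\pt P_x=2a_2/\al_2$ and $\pt H/\pt P_y=-2a_1/\al_1$. Hence, at this point,
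\[
-\{H,F\}=\{H,\xi H-F\}=\frac2\De\,\big(\al_1a_2\,\pt_xW-\al_2a_1\,\pt_yW\big),
\]
which vanishes iff $dW\wedge\ell=0$. As $\xi$ varies, the point (\ref{crit}) moves along the hyperbola $P_xP_y=a_1a_2$. Under (\ref{E1}) the bracket is affine in the momenta, so it vanishes on this curve iff it vanishes identically. This proves the first statement.

Now take any admissible triple. By (\ref{adm}) the form $\om/\sqrt{-W}=\ell/(\De\sqrt{-N})$ is closed for every $\xi$ in a small punctured disc around $s_1$. Its residue at $\xi=s_1$ is an integral over a fixed circle, so it is closed too. Up to sign this residue is $\ell(s_1)/(\la^2a_1)$. The same argument applies at $s_2$. Hence (\ref{axy}) defines local coordinates, and (\ref{ell}) holds by linear interpolation.

The closedness of $\om$ reads $2\De\,d\ell=3\,d\De\wedge\ell$. Evaluating at $\xi=s_i$ gives $ds_i\wedge\ell(s_i)=0$, that is, $s_1=s_1(x)$ and $s_2=s_2(y)$. By (\ref{axy}) the right-hand side of (\ref{pencil}) has no poles in $\xi$, and it is of the form (\ref{HU}), (\ref{U}).
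\end{proof}

\section{The linearizing variable}\label{S3}

In this section we fix an admissible triple and use the coordinates $(x,y)$. By a polynomial we mean a polynomial in $\xi$ whose coefficients are functions or forms on $M$.

\subsection{Three derivatives}

\begin{lemma}\label{L1}
Let $\eta$ be a polynomial $1$-form of degree at most $j$ with $\eta\wedge\ell=0$. Then $\eta=f\ell$, where $f$ is a polynomial of degree at most $j-1$.
\end{lemma}

\begin{proof}
The hypothesis is $\al_1a_2\eta_x=\al_2a_1\eta_y$, so $\al_2$ divides $\eta_x$. Take $f=\eta_x/(\la a_1\al_2)$.
\end{proof}

For fixed $\xi$ write $\om=dY$. By (\ref{adm}), $W$ is a function of $\xi$ and $Y$ alone, and we can differentiate it with respect to $Y$.

\begin{proposition}\label{P4}
There are polynomials $G,S,T,E$, of degrees at most $4,5,2,6$, such that
\begin{equation}\label{chain}
\De\,dN-N\,d\De=G\,\ell,\qquad \De\,dG-\half G\,d\De=S\,\ell,\qquad dS=\De T\,\ell,
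\end{equation}
\begin{equation}\label{quad}
G^2=2SN+\De E,\qquad dE=-2NT\,\ell .
\end{equation}
In particular $\pt_YW=G\De^{-1/2}$, $\pt_Y^2W=S$ and $\pt_Y^3W=T\De^{5/2}$. Moreover
\begin{equation}\label{values}
G(s_1)=-\la a_1s_1',\qquad G(s_2)=\la a_2s_2',\qquad s_1'^{\,2}=-2S(s_1),\qquad s_2'^{\,2}=2S(s_2).
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{L1}, applied to $\De^2dW$, gives $G$, and $dW=G\De^{-1/2}\om$. Since $\om$ is closed, $d(G\De^{-1/2})\wedge\ell=0$. Lemma \ref{L1} now gives $S$, and $d(G\De^{-1/2})=S\om$. For the same reason $dS=\Pi\,\ell$, with $\deg\Pi\le4$.

At $\xi=s_1$ we have $\ell=\la^2a_1dx$, $d\De=-\la s_1'dx$ and $N=-\la^2a_1^2$. At $\xi=s_2$ we have $\ell=-\la^2a_2dy$, $d\De=\la s_2'dy$ and $N=\la^2a_2^2$. Substituting in the first two relations of (\ref{chain}) gives (\ref{values}).

It follows that $G^2-2SN$ vanishes at $s_1$ and $s_2$. So $E=G^2/\De-2SW$ is a polynomial, of degree at most $6$. As $d(G^2/\De)=2S\,dW$, we get $dE=-2W\Pi\,\ell$. The left-hand side is a polynomial, while $N$ and $\ell$ do not vanish at $s_1,s_2$. Hence $\De$ divides $\Pi$, and we put $T=\Pi/\De$.
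\end{proof}

\subsection{Analyticity}

The next lemma will be used three times.

\begin{lemma}\label{L2}
Let $t=t_0+\xi t_1$. Let $f$ be a polynomial of degree at most $j$ in $\xi$ whose coefficients are homogeneous polynomials of degree $k$ in $(t_0,t_1)$. If $df\wedge dt=0$, then $f=c(\xi)\,t^k$ with $\deg c\le j-k$. In particular $f=0$ if $k>j$.
\end{lemma}

\begin{proof}
For each $\xi$, $f$ is a homogeneous function of $t$, so $f=c(\xi)t^k$. The coefficients of $t_0^k$ and $t_1^k$ in $f$ are $c$ and $\xi^kc$. Both are polynomials of degree at most $j$.
\end{proof}

\begin{proposition}\label{P5}
An admissible triple is real-analytic in the coordinates $(x,y)$.
\end{proposition}

\begin{proof}
Let $u_0$ be the list formed by $s_1,s_2,a_1,a_2$ and the coefficients of $N$. Let $u_1,u_2,u_3$ be obtained by appending in turn the coefficients of $G$, $S$ and $T$. By (\ref{values}), (\ref{chain}) and the first two relations of (\ref{axy}), the first derivatives of $u_j$ are analytic functions of $u_{j+1}$ for $j=0,1,2$. Hence the derivatives of $u_0$ of order at most $3$ are analytic functions of $u_3$.

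The form $\De T\ell=dS$ is closed. Together with $2\De\,d\ell=3\,d\De\wedge\ell$, this gives
\[
\al_1a_2\,\pt_xT-\al_2a_1\,\pt_yT=\tfrac52\,(a_2s_1'-a_1s_2')\,T .
\]
Differentiate this equation twice, in all possible ways. We obtain a linear system for the third derivatives of $T$. Its matrix is analytic in $u_0$, and its right-hand side is analytic in the list $u$ formed by $u_2$ and the $2$-jet of $T$. The matrix is injective: freeze the coefficients of $\ell$ at the given point and apply Lemma \ref{L2} with $k=3$, $j=2$.

Therefore $\pt_xu=\Psi_1(u)$ and $\pt_yu=\Psi_2(u)$ for some analytic vector fields $\Psi_1,\Psi_2$. So $u$ is obtained from its value at one point by composing two analytic flows, and it is analytic.
\end{proof}

\section{The flat case}\label{S4}

Since $(\ell_0,\ell_1)$ is a coframe, there is a unique $1$-form $\varphi$, independent of $\xi$, with $d\ell=\varphi\wedge\ell$. We call the triple \emph{flat} if $d\varphi=0$. This is the usual curvature condition for the web formed by the foliations $\ell(\xi)=0$. Locally it means that $J\ell$ is closed for some function $J\ne0$ independent of $\xi$.

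\begin{proposition}\label{P6}
The triples of family (A) are admissible. Every flat admissible triple belongs locally to this family.
\end{proposition}

\begin{proof}
In family (A) we have $\om=q^{-3/2}dt$ and $W=n/q$, where $q$ and $n$ depend only on $\xi$ and $t$. So (\ref{adm}) holds.

Conversely, for a flat triple there is a function $\rho>0$ with $\rho^{3/2}\ell=dt$, where $t=t_0+\xi t_1$ and $(t_0,t_1)$ are analytic coordinates. We may take them to vanish at the point considered. Then $\om=(\rho\De)^{-3/2}dt$, and (\ref{adm}) gives
\[
d(\rho\De)\wedge dt=0,\qquad d(\rho N)\wedge dt=0 .
\]
Apply Lemma \ref{L2} to each homogeneous term of the Taylor series in $(t_0,t_1)$. It shows that $\rho\De$ and $\rho N$ are polynomials in $(\xi,t)$ of total degrees at most $2$ and $3$.
\end{proof}

\section{The case $T=0$}\label{S5}

\subsection{The explicit form of the solutions}

\begin{proposition}\label{P7}
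The triples of families (B) and (C) are well defined and admissible.
\end{proposition}

\begin{proof}
The conditions on (\ref{Phi}) are five linear equations for the five coefficients of $G$ in case (B), and four equations for four coefficients in case (C). A solution of the homogeneous system makes $G/S$ an entire function vanishing at infinity, so it is zero. Hence $G$ exists and is unique. It is real, and it equals $G_0$ at the base point.

Put $\Gamma=G_0\sqrt{\delta/\delta_0}$. Since $d(\Gamma/\sqrt\delta)=0$, the formulas (\ref{Nl}) can be rewritten as
\[
N=\half\Phi\,(G+\Gamma)+N_0\,\frac{\delta}{\delta_0},\qquad \ell=\delta\,d\Phi-\half\Phi\,d\delta .
\]
So $N$ and $\ell$ are regular at the zeroes of $S$, and they are $O(\xi^3)$ and $O(\xi)$ at infinity. By (\ref{Nl}) they have no other poles, hence they are polynomials of the required degrees.

At the base point $N=N_0$, so the sign conditions hold nearby. At a root $s_i$ of $\delta$ the form $\ell(s_i)$ is a nonzero multiple of $ds_i$. In case (C) we have moreover $\ell(\pt_v)=\xi-s_2$. Thus $(\ell_0,\ell_1)$ is a coframe in both cases.

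Finally $\delta/\De$ depends only on $\xi$, and
\[
\om=\Big(\frac\delta\De\Big)^{3/2}d\Big(\frac{G}{S\sqrt\delta}\Big),\qquad
W=\frac{\delta}{\De}\cdot\frac{1}{2S}\Big(\frac{G^2}{\delta}-E\Big).
\]
Therefore $\om$ is closed and $dW\wedge\om=0$.
\end{proof}

Propositions \ref{P3}, \ref{P6} and \ref{P7} prove Theorem \ref{T1}.

\subsection{Completeness}

\begin{proposition}\label{P8}
Suppose that $T$ vanishes identically. Near a generic point, and up to the sign of $F$, the triple belongs to (A), (B) or (C).
\end{proposition}

\begin{proof}
By Proposition \ref{P4}, the polynomials $S$ and $E$ have constant coefficients. Near a generic point $m_0$, each $s_i$ is either constant or has a nonzero derivative. We mark the values at $m_0$ with an index $0$.

\medskip\noindent\emph{Both $s_i$ are constant.} Then $d\om=0$ gives $d\ell=0$. The triple is flat and belongs to (A).

\medskip\noindent\emph{Neither is constant.} Then $(s_1,s_2)$ are coordinates. By (\ref{values}) we have $S(s_1)<0<S(s_2)$ and $G(s_i)\ne0$. Integrating $d(G\De^{-1/2})=S\om$ from $m_0$ we get
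\[
\frac{G-G_0\sqrt{\De/\De_0}}{S}=\sqrt\De\int_{m_0}^m\om .
\]
The right-hand side is holomorphic in $\xi$ outside small discs around $s_1^0,s_2^0$, in particular at the zeroes of $S$. It is $O(\xi^{-1})$ at infinity. So $G$ is the polynomial defined in (B), and (\ref{Nl}) follows from (\ref{chain}) and (\ref{quad}).

\medskip\noindent\emph{Exactly one is constant.} Changing the sign of $F$ if necessary, we may assume that it is $s_1$. By (\ref{values}), $G=\al_1\tilde G$ with $\deg\tilde G\le3$. The second relation of (\ref{chain}) becomes
\[
\al_1^2\,(\al_2\,d\tilde G-\half\tilde G\,d\al_2)=S\,\ell .
\]
As $\ell(s_1)\neq0$, we have $S=\al_1^2\tilde S$ with $\deg \tilde S\le3$. Then (\ref{quad}) gives $E=\al_1\tilde E$, and
\[
\tilde G^2=2\tilde SN+\al_2\tilde E,\qquad d\big(\tilde G\al_2^{-1/2}\big)=\tilde S\,\al_2^{-3/2}\ell .
\]
The polynomials $\tilde S,\tilde E$ have constant coefficients, and (\ref{values}) gives $\tilde S(s_2)>0$ and $\tilde G(s_2)\ne0$.

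Integrating as before, we see that (\ref{Phi}), formed with $\tilde G$, $\tilde S$ and $\delta=\al_2$, is regular at the zeroes of $\tilde S$ and at infinity. Call $v$ its value at infinity. Then $\tilde G$ and $\ell$ are given in terms of $(v,s_2)$ by the formulas of (C). Since $\ell_0\wedge\ell_1\ne0$, the functions $v,s_2$ are coordinates. Dropping the tildes, we obtain family (C).
\end{proof}

\section{The case $T\neq0$}\label{S6}

We now assume that $T$ does not vanish identically near the point considered, and we prove that the triple is flat. We shall view the points of $M$ as rational curves on a complex surface. This picture comes from Hitchin's twistor description of projective structures \cite{hi}.

\subsection{The field of invariants}

By Proposition \ref{P5}, all the coefficients extend holomorphically to a ball $\cU\subset\CC^2$ on which $\la a_1a_2\ne0$. The equation $d\varphi=0$ is analytic, so it suffices to prove it on some nonempty open subset of $\cU$. We may therefore replace $\cU$ by any smaller ball.

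Put $R=G^2/\De$. Let $\cL=\CC(\xi,W,R)$, a subfield of the field of rational functions of $\xi$ with coefficients meromorphic on $\cU$. Every $f\in\cL$ satisfies $df\wedge\ell=0$. We have
\begin{equation}\label{RW}
dR=2S\,dW,\qquad dS\ne0 .
\end{equation}
Since $S\neq0$, (\ref{chain}) shows that $G\neq0$, so $dW\ne0$.

\begin{lemma}\label{L3}
The field $\cL$ is a finite extension of $\CC(\xi,W)$ and has transcendence degree $2$ over $\CC$. It is stable under $f\mapsto df/dW$, and it contains $S$.
\end{lemma}

\begin{proof}
We use the classical dimension count for algebraic dependence (compare \cite{an}). Fix $r$, and consider the space of polynomials $f$ of degree at most $j=12r$, with holomorphic coefficients, such that $d(f/\De^{2r})\wedge\ell=0$.

Filter this space by the order of vanishing at a point of $\cU$. If $f$ vanishes to order $k$, its leading Taylor term satisfies the hypothesis of Lemma \ref{L2}, with the coefficients of $\ell$ frozen at that point. So the $k$-th graded piece has dimension at most $j-k+1$ for $k\le j$, and is zero for $k>j$. The whole space has dimension at most $(j+1)(j+2)/2$.

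The space contains the $(r+1)^3$ products $\De^{2r}\xi^{i_1}W^{i_2}R^{i_3}$ with $0\le i_1,i_2,i_3\le r$. For large $r$ they are linearly dependent, so $\xi,W,R$ are algebraically dependent. On the other hand $\xi$ and $W$ are algebraically independent, because $dW\neq0$.

Differentiating the minimal equation of $f\in\cL$ over $\CC(\xi,W)$ shows that $df/dW\in\cL$. By (\ref{RW}), $S\in\cL$.
\end{proof}

\subsection{A global fibre coordinate}

\begin{lemma}\label{L4}
After shrinking $\cU$, there are an integer $k\ge1$ and an element $z$ with $\cL=\CC(\xi,z)$ such that:
\begin{enumerate}
\item $z$ is a polynomial in $\xi$ of degree $k$ with holomorphic coefficients;
\item neither its leading coefficient, nor its value at any fixed $\xi\in\CC$, is constant on $\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cX$ be a smooth projective surface with function field $\cL$, on which $\xi:\cX\to\PP^1$ is a morphism. The definition of $\cL$ provides a meromorphic map $\varepsilon:\cU\times\PP^1\dashrightarrow\cX$ over $\PP^1$. Its indeterminacy locus has dimension at most one, so it projects into a proper analytic subset of $\cU$. After shrinking $\cU$, the map $\varepsilon$ is holomorphic. Each $m\in\cU$ then gives a section $C_m=\varepsilon(\{m\}\times\PP^1)$ of the fibration $\xi$.

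\medskip\noindent\emph{Step 1: $C_m^2\ge1$.} The derivative of $\varepsilon$ along $\cU$ takes values in the tangent lines to the fibres. Along $C_m$ these lines form the normal bundle $\mathcal N$. This derivative is proportional to $\ell$, because $df\wedge\ell=0$ for all $f\in\cL$.

Now $\ell$ is a nowhere vanishing section of $T^*\cU\otimes\mathcal O(1)$ over $\cU\times\PP^1$. So the factor of proportionality is a holomorphic section of $\mathcal N\otimes\mathcal O(-1)$. It is nonzero for generic $m$, since $dW\ne0$. Hence $C_m^2=\deg\mathcal N\ge1$.

\medskip\noindent\emph{Step 2: removing base points.} If all the $C_m$ pass through one point, we blow it up and shrink $\cU$ again. This lowers $C_m^2$ by one, and Step 1 still applies. After finitely many such steps, every point of $\cX$ is missed by $C_m$ for $m$ outside a proper analytic subset. Put $k=C_m^2\ge1$.

\medskip\noindent\emph{Step 3: the fibres are rational.} By fact (a) of the Appendix, the curves $C_m$ are linearly equivalent. The fibres of $\xi$ are connected, since there is a section. On a general fibre the $C_m$ cut out single points, which are linearly equivalent and not all equal. So this fibre is $\PP^1$.

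\medskip\noindent\emph{Step 4: a horizontal curve disjoint from the $C_m$.} Since $dS\ne0$, the function $S$ is not constant on the general fibre. Its polar divisor therefore has an irreducible component $\Lambda$ which is not contained in a fibre.

Consider the finite set formed by the indeterminacy points of $S$ and the points of $\Lambda$ over $\xi=\infty$. For generic $m$ the curve $C_m$ avoids this set. A point of $C_m\cap\Lambda$ would then be a pole of the polynomial $S(\xi;m)$ at a finite $\xi$, which is impossible. Thus $C_m\cdot\Lambda=0$, and all the $C_m$ are disjoint from $\Lambda$.

\medskip\noindent\emph{Step 5: conclusion.} The $C_m$ all meet the same component of each fibre. By fact (b), we may contract the other components, without changing a neighbourhood of $C_m$, and reach a Hirzebruch surface. By fact (c), the complement of the image of $\Lambda$ in this surface is the total space of $\mathcal O(k)$.

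Let $z$ be the fibre coordinate over $\xi\ne\infty$. On $C_m$ it is a polynomial in $\xi$ of degree at most $k$. Statement 2 expresses the absence of base points.
\end{proof}

\subsection{Flatness}

\begin{proposition}\label{P9}
If $T$ does not vanish identically, the triple is flat.
\end{proposition}

\begin{proof}
Take $z$ as in Lemma \ref{L4}, and give $\xi$ and $z$ the weights $1$ and $k$. By statement 2 of that lemma, the substitution $z=z(\xi;m)$ has two properties for generic $m$:
\begin{itemize}
\item it turns a polynomial in $(\xi,z)$ of weighted degree $j$ into a polynomial in $\xi$ of degree exactly $j$;
\item it turns two coprime polynomials into coprime polynomials, because they have only finitely many common zeroes in $\CC^2$.
\end{itemize}
Consequently, if an element of $\cL$ is a polynomial in $\xi$ of degree at most $j$, then it is a polynomial in $(\xi,z)$ of weighted degree at most $j$.

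Write $W=n/q$ with $n,q\in\CC[\xi,z]$ coprime. The fraction $N/\De$ is also in lowest terms. So $q=\rho\De$ and $n=\rho N$ for some function $\rho$ on $\cU$, and the weighted degrees of $q$ and $n$ are at most $2$ and $3$.

By Lemma \ref{L1} we have $dz=J\ell$, where $J\ne0$ is a polynomial in $\xi$ of degree at most $k-1$. Since $dW=G\De^{-2}\ell$, we have $(dz/dW)^2R=J^2\De^3$. By Lemma \ref{L3}, the function
\[
b=\frac{R}{q^3}\Big(\frac{dz}{dW}\Big)^2=\frac{J^2}{\rho^3}
\]
belongs to $\cL$. It is therefore a polynomial in $(\xi,z)$ of weighted degree at most $2k-2$. Moreover
\begin{equation}\label{Rb}
R=\frac{w^2\,b}{q},\qquad w=q\,\pt_zn-n\,\pt_zq\neq0 .
\end{equation}

Suppose that $k\geq2$. Then $n,q,b$ all have weighted degree less than $2k$, so they are affine in $z$. Hence $w$ depends only on $\xi$. As $w\ne0$, the polynomial $b$ is a linear combination of $n$ and $q$ over $\CC(\xi)$. By (\ref{Rb}),
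\[
R=c_1(\xi)\,W+c_0(\xi).
\]
This gives $2S=c_1(\xi)$, which contradicts (\ref{RW}).

Therefore $k=1$. Then $J$ does not depend on $\xi$, and $J\ell=dz$ is closed. So $\varphi=-dJ/J$ wherever $J\ne0$, and $d\varphi=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T2}:} Consider in turn the trace-free part of the Killing tensor, the functions $a_1$ and $a_2$, and the polynomial $T$. On an open dense subset of $M$, each of them, where it is defined, is either nonzero at the point or zero in a neighbourhood.

If the first vanishes identically, we are in case (i), as shown at the beginning of Section \ref{S2}. If $a_1$ or $a_2$ vanishes identically, Proposition \ref{P2} gives (i) or (ii). Otherwise Proposition \ref{P3} provides an admissible triple. If $T=0$ we apply Proposition \ref{P8}. If $T\ne0$ we apply Propositions \ref{P9} and \ref{P6}. $\quad\Box$

\section{Examples and comparison with earlier results}\label{S7}

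\subsection{The metrics}

When neither $s_i$ is constant, (\ref{values}) gives
\[
g=(s_1-s_2)\Big(\frac{ds_1^2}{-2S(s_1)}+\frac{ds_2^2}{2S(s_2)}\Big).
\]
In family (B), $S$ is a polynomial of degree at most $5$ with constant coefficients. In family (A) we have $\pt_Y=q^{3/2}\pt_t$, so that $2S=n\,(\pt_tq)^2$ on the conic $q=0$. Thus in both cases one reads off the metric directly. In particular, the parabolic and elliptic types in the Euclidean plane are the cases in which both values $S(s_i)$ come from one polynomial of degree $1$ or $2$.

\subsection{Some members of the families}

In family (A), the points of $M$ are lines in the $(\xi,t)$ plane, and $s_1,s_2$ are the abscissas of their intersections with the conic. Different positions of the conic give systems that look quite different.

\begin{enumerate}
\item Let $q=(\xi-s_1)(\xi-s_2)$ with constant $s_i$. The metric is flat. The function $f=t_0+s_1t_1$ depends only on $x$ and satisfies $f'^2=-\la^2n(s_1,f)$, and similarly for $y$. This is the Cartesian system of \cite{dgrw}, with its elliptic functions.

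\item Let $q=\xi^2-t$. Then $t_1=s_1+s_2$, and $2S(s)=n(s,s^2)$ is an arbitrary polynomial of degree at most $6$. Families of this kind appear in \cite{ms}.

\item Let $q=t^2-\xi$. Then $S(s)$ is a polynomial in $\sqrt s$. Adding $\kappa\,tq$ to $n$ adds $\kappa/(\sqrt{s_1}+\sqrt{s_2})$ to the potential. Metrics and potentials of this kind appear in \cite{fv,vy}.
\end{enumerate}

In family (B), let $S$ be monic with five simple roots $\mu_j$. Lagrange interpolation gives
\[
G=\sum_{j=1}^5\nu_j\sqrt{\De(\mu_j)}\;\frac{S(\xi)}{\xi-\mu_j},\qquad
Z=\sum_{j=1}^5\nu_j\sqrt{(s_1-\mu_j)(s_2-\mu_j)},
\]
with constants $\nu_j$. Then $\la a_1=\pt_xZ$, $\la a_2=\pt_yZ$ and $V=\half Z^2+{\rm const}$. Such sums of square roots also occur in \cite{ms}.

Multiple roots are allowed as well. Take $S=-2\xi$, $s_1=x^2$, $s_2=-y^2$, and let $G$ be a multiple of the part of $\xi^3\sqrt\De$ of positive degree in $\xi$. In the Cartesian coordinates $X_1=\half(x^2-y^2)$, $X_2=xy$, and after rescaling time, the equations of motion are
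\[
\ddot X_1=\kappa X_1\dot X_2-\pt_1U,\qquad \ddot X_2=-\kappa X_1\dot X_1-\pt_2U,\qquad
U=-\frac{\kappa^2}{72}(X_1^2+X_2^2)(5X_1^2+X_2^2).
\]
They have the integral of parabolic type
\[
\begin{aligned}
(X_1\dot X_2-X_2\dot X_1)\dot X_2&-\frac\kappa6X_2(3X_1^2+X_2^2)\dot X_1+\frac\kappa6X_1(5X_1^2+3X_2^2)\dot X_2\\
&+\frac{\kappa^2}{18}X_1(X_1^2+X_2^2)(3X_1^2+X_2^2).
\end{aligned}
\]

\subsection{Comparison with the results of Marikhin, Sokolov and Yehia}

The closest earlier work is \cite{ms}. The normal form (\ref{U}) is essentially theirs, and (\ref{E1}) is their Euler--Darboux equation. They also integrate the Hamilton--Jacobi equation of their examples through a cubic resolvent and an algebraic curve in two variables $(\xi,Y)$, and this suggested our use of the pencil. Here the critical value $W$ serves to classify the solutions, with no ansatz and no assumption on their behaviour at $s_1=s_2$.

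By Theorem \ref{T2}, each Riemannian system of \cite{ms} or of the atlas \cite{ye} is, near a generic point, of one of the types listed there. We have not matched the parameters case by case, and we do not claim that any particular example above is new.

\section{Conclusion}

We have obtained the local classification of two-dimensional magnetic systems with a quadratic integral. As in \cite{vds}, the nonlinear conditions become elementary in a suitable variable. Outside the two classical cases, the system is determined either by a conic and a cubic in the plane, or by one polynomial of degree at most five together with finitely many constants.

Two questions are not treated here. The first is to decide which members of (A), (B) and (C) extend to the sphere or the torus; with the explicit formulas, it should be accessible through a study of the real roots like the one in \cite{vds}. The second is the case of indefinite metrics, where the Killing tensor may have complex eigenvalues or a Jordan block.

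\section{Appendix: rational surfaces}

We have used three standard facts; see \cite[Ch.~V, \S4]{bhpv}. Let $\cX$ be a smooth complex projective surface.

\medskip\noindent(a) If $\cX$ contains a smooth rational curve of positive self-intersection, then $\cX$ is rational. In particular $H^1(\cX,\mathcal O)=0$, so the members of a connected family of curves on $\cX$ are linearly equivalent.

\medskip\noindent(b) Let $\cX\to\PP^1$ have general fibre $\PP^1$ and a section $C$. Then the components of the fibres which do not meet $C$ can be contracted, and the result is a Hirzebruch surface. Indeed, the canonical class has degree $-2$ on a fibre. On a component of a reducible fibre it has degree at least $-1$, with equality only for an exceptional curve. The component meeting $C$ has multiplicity one, so some other component is exceptional. We contract it and repeat.

\medskip\noindent(c) On a Hirzebruch surface $\mathbb F_e$, let $C$ be a section with $C^2=k>0$, and let $\Lambda$ be an irreducible curve disjoint from $C$. By the Hodge index theorem $\Lambda^2<0$, so $\Lambda$ is the negative section. Then $C\cdot\Lambda=0$ gives $e=k$, and $\mathbb F_k\setminus\Lambda$ is the total space of $\mathcal O(k)$.

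\end{document}
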